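\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\KK}{\mathsf{K}}

\title{\textbf{Conformal Carroll Scalars to All Orders in Derivatives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spacelike (magnetic) scalar actions with local Carroll boost and Weyl symmetry, in every dimension $d\geq3$ and for any number of fields and derivatives.
They correspond one-to-one to local conformal covariants of dimension $d$ on a $(d-1)$-dimensional Riemannian manifold.
For free fields, we determine all kinetic terms that occur.
Beyond two derivatives there is a single family, $\phi_1\nabla^{2k}\phi_2$, with scaling dimensions that differ by one.
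We construct it on curved backgrounds for all $k$ if $d$ is even and for $2k\leq d+1$ if $d$ is odd, and we prove that this bound is sharp.
A free flat-space Hamiltonian that is bounded below is a sum of copies of the two found by Baiguera, Oling, Sybesma and S{\o}gaard.
Finally, we give a necessary and sufficient condition for a theory to extend to backgrounds with shear.
Some interacting theories with spatial gradients satisfy it, but no free one does.
\end{abstract}

\tableofcontents

\section{Introduction}
Sending the speed of light to zero closes up the light cones and contracts the Poincar\'e algebra to the Carroll algebra~\cite{Levy,SenGupta}.
The resulting geometry is the one induced on a null hypersurface, and at null infinity its conformal isometries form the BMS algebra~\cite{Duval}.
Conformal Carroll field theories are therefore candidate duals of gravity in asymptotically flat spacetimes~\cite{Donnay,Bagchi,Ruzziconi}.
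To test this idea one would like to know which Lagrangian theories exist.
One also needs their coupling to curved backgrounds, which defines the energy-momentum tensor and its Ward identities.

The basic examples were obtained by Baiguera, Oling, Sybesma and S{\o}gaard~\cite{BOSS}.
From two limits of the relativistic conformal scalar, they found two actions with diffeomorphism, local boost and Weyl symmetry.
On flat space these are
\begin{equation}
  \label{eq:intro}
  S_\text{timelike}=\frac12\int d^dx\,\dot\phi^2\,,
  \qquad
  S_\text{spacelike}=\int d^dx\left(\chi\dot\phi-\frac12\pd_i\phi\,\pd_i\phi\right),
\end{equation}
also known as the electric and magnetic scalars~\cite{Henneaux,deBoer}.
On a curved background the spacelike action has a second Lagrange multiplier, which sets the shear of the geometry to zero.

Both theories have since been rederived by gauging the conformal Carroll algebra~\cite{Bergshoeff}, realized holographically~\cite{Bekaert} and quantized~\cite{Chen}.
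However, neither a limit nor a gauging tells us which other theories exist.
To our knowledge, it has not been determined whether the spacelike action has higher-derivative analogues, or whether its constraint on the background can be avoided.

In this paper we answer these questions by classifying all actions of spacelike type, as defined in Section~\ref{ssec:actions}.
We work in $d\geq3$ dimensions, with any number of scalars, arbitrary interactions and any finite number of derivatives.
There are three results.
\begin{enumerate}
  \item An invariant action is determined by its energy density, which can be any local conformal covariant of dimension $d$ in $d-1$ Euclidean dimensions.
  \item The kinetic terms of free theories are $\phi_1\nabla^{2k}\phi_2$, with scaling dimensions obeying $\Delta_1+\Delta_2=d-2k$.
  For $k\leq1$ all of them occur.
  For $k\geq2$ they occur precisely if $|\Delta_1-\Delta_2|=1$ and either $d$ is even or $2k\leq d+1$.
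  \item A theory extends to arbitrary shear precisely if its energy density contains no derivatives of the conformal metric.
\end{enumerate}
The second result gives an infinite family of new free theories in every even dimension.
In $d=3$, the dimension of null infinity in four-dimensional gravity, it gives one higher-derivative kinetic term.
It also shows that the two theories in~\eqref{eq:intro} are singled out by positivity of the energy.
The third result shows that no smooth local addition to the spacelike Lagrangian of~\cite{BOSS} can remove the shear constraint.

Section~\ref{sec:geometry} introduces the geometry and the class of actions, and compares our setting with earlier work.
The classification is derived in Section~\ref{sec:general}.
Section~\ref{sec:free} treats free fields and Section~\ref{sec:shear} treats backgrounds with shear.
Section~\ref{sec:discussion} lists our assumptions and some open problems.

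\section{Carroll geometry background}
\label{sec:geometry}
We first introduce variables in which boosts, Weyl transformations and the constraints all take a simple form.
We then define the actions of interest and their energy density.
Our conventions follow~\cite{BOSS}, and we write
\begin{equation}
  n=d-1\geq2
\end{equation}
for the number of spatial dimensions.

\subsection{Metric data, boosts and Weyl transformations}
A Carroll geometry can be described by a positive semi-definite tensor $h_{\mu\nu}$ of rank $n$ and a one-form $\tau_\mu$ that does not vanish on its kernel.
They determine a vector field by $h_{\mu\nu}v^\nu=0$ and $\tau_\mu v^\mu=-1$.
A local boost leaves $h_{\mu\nu}$ fixed and acts as $\tau_\mu\to\tau_\mu+\lambda_\mu$, where $v^\mu\lambda_\mu=0$.
We consider finitely many boost-invariant real scalars $\phi_a$ of dimension $\Delta_a$, so that Weyl transformations act as
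\begin{equation}
  \tau_\mu\to\Omega\tau_\mu\,,\qquad
  h_{\mu\nu}\to\Omega^2h_{\mu\nu}\,,\qquad
  \phi_a\to\Omega^{-\Delta_a}\phi_a\,.
\end{equation}
Let $K_{\mu\nu}=-\frac12\mathcal{L}_vh_{\mu\nu}$ be the extrinsic curvature and $K$ its trace.
The shear and the Weyl-covariant time derivative are
\begin{equation}
  \sigma_{\mu\nu}=K_{\mu\nu}-\frac Kn h_{\mu\nu}\,,
  \qquad
  D\phi_a=v^\mu\pd_\mu\phi_a-\frac{\Delta_a}{n}K\phi_a\,.
\end{equation}

\paragraph{Adapted variables}
Locally there are coordinates $(t,x^i)$ with
\begin{equation}
  v=\alpha^{-1}\pd_t\,,\qquad
  \tau=-\alpha\,dt+b_i\,dx^i\,,\qquad
  h=h_{ij}\,dx^idx^j\,,\qquad \alpha>0\,.
\end{equation}
We extract the scale $\rho=(\det h_{ij})^{1/2n}$ and define
\begin{equation}
  N=\alpha/\rho\,,\qquad
  \beta_i=b_i/\rho\,,\qquad
  \gamma_{ij}=h_{ij}/\rho^2\,,\qquad
  \varphi_a=\rho^{\Delta_a}\phi_a\,.
\end{equation}
We call the unimodular matrix $\gamma_{ij}$ the conformal metric.
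Among the variables $(N,\beta,\rho,\gamma,\varphi)$, a boost changes only $\beta_i$ and a Weyl transformation changes only $\rho$.
The volume density is $e=N\rho^d$, and with a dot for $\pd_t$ we have
\begin{equation}
  \label{eq:constraints}
  \sigma_{ij}=-\frac{\rho}{2N}\,\dot\gamma_{ij}\,,
  \qquad
  D\phi_a=\frac{\rho^{-\Delta_a-1}}{N}\,\dot\varphi_a\,.
\end{equation}

\paragraph{Local slices}
The one-form $\tau_\mu$ need not define a foliation, but it does select a slice through each point $p$.
Fix an affine connection built locally from $\tau_\mu$ and $h_{\mu\nu}$, for instance that of~\cite{BOSS}.
Let $\Sigma_p$ be the image of a neighborhood of zero in $\ker\tau_p$ under its exponential map.
This hypersurface is transverse to $v^\mu$, and its Taylor coefficients at $p$ are local functions of the geometry.
An orthonormal basis of $\ker\tau_p$ gives coordinates on $\Sigma_p$.
The flow of $v^\mu$ extends them to adapted coordinates centered at $p$, which are unique up to $O(n)$.

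\subsection{Spacelike actions}
\label{ssec:actions}
By a \emph{local} scalar or tensor we mean a smooth function of the fields and finitely many of their derivatives that has the same form in every chart and is covariant under all diffeomorphisms.
No orientation is chosen, so parity-odd terms are excluded.
Each $\phi_a$ may take values in $\mathbb R$ or in $\mathbb R_{>0}$.
A \emph{spacelike action} is
\begin{equation}
  \label{eq:action}
  S=\int d^dx\,e\left(\chi^aD\phi_a+\chi^{\mu\nu}\sigma_{\mu\nu}-L\right),
\end{equation}
where $L$ is an arbitrary local scalar built from $\tau_\mu$, $h_{\mu\nu}$ and $\phi_a$.
By~\eqref{eq:constraints}, the Lagrange multipliers restrict the fields to the constraint surface
\begin{equation}
  \CC:\qquad \dot\varphi_a=0\,,\qquad\dot\gamma_{ij}=0\,,
\end{equation}
on which $N$, $\beta_i$ and $\rho$ remain arbitrary.

We call $S$ \emph{invariant} if the variation of $\int eL$ under compactly supported boosts and Weyl transformations vanishes on $\CC$.
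We call two actions \emph{equivalent} if, on $\CC$ and in adapted coordinates, their densities $eL$ differ by $\pd_\mu J^\mu$, where $J^\mu$ is a function of the fields and finitely many derivatives.

\paragraph{Transformation of the multipliers}
Invariance in this sense holds if and only if the multipliers can be given local transformations that make the full action~\eqref{eq:action} invariant.
One direction follows by restricting to $\CC$.
For the other, the variation of $\int eL$ is the integral of the parameter times a local tensor $X$ that vanishes on $\CC$.
In the coordinates centered at $p$, evaluate $X(p)$ on the fields $\gamma(st,x)$ and $\varphi(st,x)$.
The result is zero at $s=0$, so its value at $s=1$ is the integral of its $s$-derivative.
Every term in this integral contains $\dot\gamma$, $\dot\varphi$ or one of their derivatives.
As the construction is $O(n)$-equivariant, it writes $X$ as a covariant linear differential operator acting on the constraints.
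After integrating by parts, the variation is cancelled by a shift of $\chi^a$ and $\chi^{\mu\nu}$.

\paragraph{The two known actions}
The spacelike action of~\cite{BOSS} is of the form~\eqref{eq:action} with one scalar of dimension $(d-2)/2$, after a factor of $\phi$ is absorbed in $\chi^{\mu\nu}$.
Their timelike action is $\frac12\int e\,(D\phi)^2$ plus a separately invariant multiple of $\int e\,\sigma_{\mu\nu}\sigma^{\mu\nu}\phi^2$.
Its kinetic term has the first-order form
\begin{equation}
  \label{eq:timelike}
  \int d^dx\,e\left(-\phi D\pi-\tfrac12\pi^2\right).
\end{equation}
On shear-free backgrounds it therefore also belongs to our class.
The constrained scalar is now the momentum $\pi$, of dimension $d/2$, and $-\phi$ is its multiplier.

\subsection{Energy density and Ward identities}
\label{ssec:energy}
Varying $\tau_\mu$ at fixed $h_{\mu\nu}$ and $\phi_a$ preserves $\CC$.
This variation defines a local vector $W^\mu$ and a local scalar $\EE_L$, the energy density:
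\begin{equation}
  \delta\int d^dx\,eL=\int d^dx\,e\,W^\mu\delta\tau_\mu\,,
  \qquad
  \EE_L=\tau_\mu W^\mu\,.
\end{equation}
For an invariant action, the variational derivatives of $\int eL$ with respect to $\beta_i$ and $\rho$ vanish identically on $\CC$.
These are the boost and Weyl Ward identities.
The first one says that $W^\mu=-\EE_Lv^\mu$, and hence
\begin{equation}
  \label{eq:energy}
  \rho^d\,\EE_L=\frac{\delta}{\delta N}\int d^dx\,eL
  \qquad\text{on }\CC\,.
\end{equation}
The fields $N$, $\beta_i$ and $\rho$ are unconstrained and their variations commute.
The Ward identities thus imply that
\begin{equation}
  \label{eq:ward}
  \rho^d\,\EE_L\ \text{ is independent of $\beta_i$, $\rho$ and their derivatives on $\CC$.}
\end{equation}
So $\EE_L$ is boost-invariant and Weyl-covariant at each point, even if $L$ has these properties only up to total derivatives.
The argument does not use $\dot\gamma_{ij}=0$.
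It applies equally to an action that is invariant on the larger surface $\dot\varphi_a=0$.

\subsection{Comparison to other work}
Weyl-invariant Carroll scalar actions with up to two derivatives were classified in~\cite{Gupta} and studied further in~\cite{Rivera}.
Local boost invariance is not imposed there, which is why their spacelike actions exist for any shear.
The gauging of~\cite{Bergshoeff} does include boosts and treats one scalar with two derivatives.
An obstruction to that procedure was found in~\cite{Foliated}, but it concerns $p$-brane Carroll geometries with $p>0$.
Non-minimal couplings involving a further geometric field are discussed in~\cite{Ecker}.

On flat space, any spatial Lagrangian becomes Carroll-invariant once $\dot\phi=0$ is imposed~\cite{Henneaux,BGK,Stories}.
The restrictions below come from also requiring Weyl symmetry on curved space.
Higher-order timelike equations $\pd_t^{2\ell}\phi=0$ were noted in~\cite{Bekaert}, and they are made covariant simply by replacing $\pd_t$ with $D$.
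Models in $d=2$, which we do not treat, are constructed in~\cite{Hidalgo}.

We borrow several tools.
The integration of the constraints in adapted coordinates is from~\cite{BOSS}.
Conformally covariant bilinear operators on flat space were classified in~\cite{OR,Clerc}, and curved versions were constructed in~\cite{CLY}.
We analyze them with momentum-space Ward identities of the kind used in~\cite{BMS}.
The non-existence of high conformal powers of the Laplacian in even dimensions is due to~\cite{Graham,GH}.
It does not directly imply our bound, since energy densities are bilinear operators, and indeed these exist up to two more derivatives.

\section{General spacelike action and dimensional reduction}
\label{sec:general}
Let $g_{ij}$ be a Riemannian metric in $n$ dimensions and let $f_a$ be functions.
A \emph{conformal covariant of dimension $d$} is a local scalar $\EE[g,f]$ such that
\begin{equation}
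  \label{eq:covariant}
  \EE[\Omega^2g,\Omega^{-\Delta_a}f_a]=\Omega^{-d}\,\EE[g,f_a]
\end{equation}
for all positive functions $\Omega$.
The exponent is $d=n+1$, whereas a Euclidean conformal Lagrangian would have exponent $n$.
We lift $\EE$ to a local scalar on any Carroll geometry by evaluating it on the local slices,
\begin{equation}
  \label{eq:lift}
  \EE^\sharp(p)=\EE\big[h|_{\Sigma_p},\phi|_{\Sigma_p}\big](p)\,.
\end{equation}

\paragraph{Result 1}
\emph{For every conformal covariant $\EE$ of dimension $d$, the action~\eqref{eq:action} with $L=\EE^\sharp$ is invariant.
Every invariant spacelike action is equivalent to exactly one of these.}

\subsection{Carroll boost and Weyl symmetries}
In any adapted chart, $\Sigma_p$ is a graph $t=t(x)$.
On $\CC$, the induced metric and fields are $\bar\rho^{\,2}\gamma_{ij}(x)$ and $\bar\rho^{\,-\Delta_a}\varphi_a(x)$, where $\bar\rho(x)=\rho(t(x),x)$.
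The shape of the slice enters only through $\bar\rho$.
By~\eqref{eq:covariant}, only the value of $\bar\rho$ at $p$ matters, and so
\begin{equation}
  \label{eq:lift-on-C}
  e\,\EE^\sharp=N\,\EE[\gamma,\varphi]\qquad\text{on }\CC\,.
\end{equation}
The right-hand side contains neither $\beta_i$ nor $\rho$, which proves invariance.
Its variational derivative with respect to $N$ is $\EE[\gamma,\varphi]$, and this determines $\EE$ by~\eqref{eq:covariant}.
Total derivatives do not contribute to a variational derivative, so different covariants give inequivalent actions.

\subsection{Completeness}
Now let $L$ define an invariant action.
We show that its energy density is a conformal covariant and then that it determines the action.

\paragraph{The energy density}
Define $\EE[g,f]$ as the value of $\EE_L$ on the product configuration $\tau=-dt$, $h=g(x)$, $\phi_a=f_a(x)$.
This is a local scalar in $n$ dimensions.
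Given any configuration on $\CC$, we can reparametrize $t$ to set $N=1$ without changing $\gamma(x)$, $\varphi(x)$ or the function $\rho$.
By~\eqref{eq:ward} we may then compute $\rho^d\EE_L$ at $\beta_i=0$ and $\rho=1$, which is a product configuration.
Therefore
\begin{equation}
  \label{eq:energy-on-C}
  \rho^d\,\EE_L=\EE[\gamma,\varphi]\qquad\text{on }\CC\,.
\end{equation}
Applied to a general product configuration, this reads $\EE[g,f]=\rho^{-d}\EE[\gamma,\varphi]$.
Since $\gamma$ and $\varphi$ are Weyl-invariant, $\EE$ satisfies~\eqref{eq:covariant}.

\paragraph{The remainder}
Consider $\ell=eL-e\EE^\sharp$ on $\CC$.
Its variational derivatives with respect to $\beta_i$ and $\rho$ vanish by invariance.
The one with respect to $N$ vanishes by~\eqref{eq:energy}, \eqref{eq:lift-on-C} and~\eqref{eq:energy-on-C}.
Any variation of these three fields thus changes $\ell$ by a total derivative.
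Integrating along the straight line from $(N,\beta,\rho)=(1,0,1)$ to a general configuration, we get
\begin{equation}
  \ell=\ell_0+\pd_\mu J^\mu\,,\qquad \ell_0=\ell\big|_{N=1,\,\beta=0,\,\rho=1}\,.
\end{equation}
Next take $N$ constant, with $\beta_i=0$ and $\rho=1$.
This configuration differs from the one with $N=1$ by a rescaling of $t$, so covariance gives $\ell=N\ell_0$.
Hence $\ell_0$ is the variation of $\ell$ under $\delta N=1$, and it is a total derivative too.
This completes the proof of Result~1.

\subsection{Examples}
For two scalars of any dimensions, set $\mu_j=n-2-2\Delta_j$ and $\mathcal J=R/(2n-2)$, where $R$ is the Ricci scalar of $g_{ij}$.
Define
\begin{equation}
  \label{eq:bracket}
  \langle f_1,f_2\rangle
  =\mu_1\mu_2\,\nabla f_1\cdot\nabla f_2
  +\mu_1\Delta_1f_1(\nabla^2-\Delta_2\mathcal J)f_2
  +\mu_2\Delta_2f_2(\nabla^2-\Delta_1\mathcal J)f_1\,.
\end{equation}
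This is the second-order operator of~\cite{OR,CLY}, or the contraction of two Thomas operators~\cite{BEG}.
It is covariant of dimension $\Delta_1+\Delta_2+2$.
Indeed, for $\Omega=1+\omega$ the inhomogeneous variations of $\nabla f_j$ and $(\nabla^2-\Delta_j\mathcal J)f_j$ are $-\Delta_jf_j\nabla\omega$ and $\mu_j\nabla\omega\cdot\nabla f_j$, and these cancel in~\eqref{eq:bracket}.

The bracket is an allowed energy density if $\Delta_1+\Delta_2=d-2$.
Then $\mu_1+\mu_2=-2$, which implies $\mu_1\mu_2-\mu_1\Delta_1-\mu_2\Delta_2=n$.
On flat space we therefore have
\begin{equation}
  \label{eq:bracket-flat}
  \int d^nx\,\langle f_1,f_2\rangle=-n\int d^nx\,f_1\nabla^2f_2\,.
\end{equation}

To locate the spacelike action of~\cite{BOSS}, take $b_i=0$ and time-independent $h_{ij}$ and $\phi$.
By Section~4.3 of that paper, its Lagrangian is then
\begin{equation}
  eL=\tfrac12\sqrt h\left[\alpha\left(|\nabla\phi|^2+\xi R\phi^2\right)-2\xi\phi^2\nabla^2\alpha\right],
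  \qquad \xi=\frac{n-1}{4n}\,.
\end{equation}
Varying $\alpha$ gives
\begin{equation}
  \EE=\frac1{2n}\left[|\nabla\phi|^2-(n-1)\phi\nabla^2\phi+\frac{n-1}4R\phi^2\right]
  =\frac1{2n}\langle\phi,\phi\rangle\,.
\end{equation}
For one positive scalar with $\Delta\neq0$, choosing $\Omega=\phi^{1/\Delta}$ in~\eqref{eq:covariant} gives the general solution
\begin{equation}
  \EE=\phi^{d/\Delta}\,F\big[\phi^{2/\Delta}g\big]\,,
\end{equation}
with $F$ any local scalar of a Riemannian metric.
The known action is the case $F\propto R$, in agreement with its relation to magnetic Carroll gravity~\cite{Bergshoeff}.

\subsection{Reduction to lower dimensions}
By~\eqref{eq:lift-on-C}, every invariant action reduces on $\CC$, up to boundary terms, to
\begin{equation}
  \label{eq:reduction}
  S=-\int d^nx\,A\,\EE[\gamma,\varphi]\,,\qquad A(x)=\int dt\,N\,,
\end{equation}
where the integral runs over the time interval under consideration.
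This extends the reduction of~\cite{BOSS} to the whole class.
The background field $A$ has dimension $-1$ and always enters linearly.
On flat space, the action is equivalent to
\begin{equation}
  S=\int dt\left(\int d^nx\,\chi^a\dot\phi_a-H\right),
  \qquad H=\int d^nx\,\EE[\delta,\phi]\,.
\end{equation}

\section{Free conformal Carroll scalars}
\label{sec:free}
We call an action \emph{free} if $L$ is a quadratic form in the $\phi_a$ and their derivatives.
Then $\EE$ is quadratic, and conversely the lift of a quadratic $\EE$ is free.
We now find all flat-space Hamiltonians that arise in this way.

\paragraph{Result 2}
\emph{The flat-space Hamiltonians of free invariant actions are exactly the linear combinations of the terms}
\begin{equation}
  \label{eq:kinetic}
  \int d^nx\,\phi_a\nabla^{2k}\phi_b\,,\qquad \Delta_a+\Delta_b=d-2k\,,
\end{equation}
\emph{for which one of the following holds:}
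\begin{itemize}
  \item[(a)] \emph{$k=0$ or $k=1$;}
  \item[(b)] \emph{$k\geq2$ and $|\Delta_a-\Delta_b|=1$, and in addition $2k\leq d+1$ if $d$ is odd.}
\end{itemize}

\subsection{Construction of the actions}
For $k=0$ we take $\EE=\phi_1\phi_2$, and for $k=1$ we take $\EE=-\frac1n\langle\phi_1,\phi_2\rangle$.
In case (b), we order the fields so that
\begin{equation}
  \label{eq:dimensions}
  \Delta_1=\frac n2-k\,,\qquad\Delta_2=\frac n2-k+1\,.
\end{equation}
We use the following theorem of Graham, Jenne, Mason and Sparling~\cite{GJMS}.
If $n$ is odd, or if $n$ is even and $m\leq n/2$, there is a local conformally covariant linear operator $P_{2m}$ from scalars of dimension $n/2-m$ to scalars of dimension $n/2+m$ that equals $\nabla^{2m}$ on flat space.
For $n=2$ this is just the Laplacian.

The dimensions of $\phi_1$ and $P_{2k-2}\phi_2$ add up to $d-2$, so
\begin{equation}
  \label{eq:tower}
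  \EE_k=-\frac1n\,\big\langle\phi_1,\,P_{2k-2}\phi_2\big\rangle
\end{equation}
is a conformal covariant of dimension $d$.
By~\eqref{eq:bracket-flat}, its flat-space integral is~\eqref{eq:kinetic}.
It exists for all $k$ if $n$ is odd, and for $2k\leq n+2=d+1$ if $n$ is even.
Result~1 then provides an invariant action on all shear-free backgrounds for every term in (a) and (b).

In $d=3$, for example, we obtain a four-derivative theory with $\Delta_1=-1$, $\Delta_2=0$ and
\begin{equation}
  \EE_2=\phi_1\nabla^4\phi_2+4\nabla\phi_1\cdot\nabla\nabla^2\phi_2
  +4\nabla^2\phi_1\nabla^2\phi_2+R\,\phi_1\nabla^2\phi_2\,.
\end{equation}
Whenever $P_{2k}$ itself exists, $\EE=\phi_2P_{2k}\phi_1$ is an inequivalent completion of the same Hamiltonian.
For that choice, the field $A$ in~\eqref{eq:reduction} can be absorbed in $\phi_2$, which leaves a Euclidean CFT coupled to the metric alone.

\subsection{Restriction on the scaling dimensions}
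We turn to the converse.
Rescaling each $\phi_a$ by a constant commutes with Weyl transformations.
A quadratic $\EE$ is therefore a sum of separately covariant bilinear operators, one for each pair of fields, where diagonal terms are polarized.
Let $Q(\phi_1,\phi_2)$ be one of them.

On flat space, $Q$ has constant coefficients and is homogeneous of order $d-\Delta_1-\Delta_2$ in derivatives.
By $O(n)$ invariance it vanishes unless this order is an even integer $2k\geq0$.
Writing $p_+=p_1+p_2$, we then have
\begin{equation}
  Q(e^{p_1\cdot x},e^{p_2\cdot x})=T(z_0,z_1,z_2)\,e^{p_+\cdot x}\,,
  \qquad z_0=p_+^2\,,\quad z_1=p_1^2\,,\quad z_2=p_2^2\,,
\end{equation}
with $T$ a homogeneous polynomial of degree $k$.
The coefficient of~\eqref{eq:kinetic} in the Hamiltonian is
\begin{equation}
  C=T(0,1,1)\,.
\end{equation}

\paragraph{Special conformal Ward identity}
A special conformal transformation with parameter $\kappa$ acts on a scalar by $2(\kappa\cdot x)(x\cdot\pd+\Delta)-x^2\kappa\cdot\pd$.
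It does not change the value of a primary at the origin.
The symbol of a primary bilinear is thus annihilated by $\KK=\KK_1+\KK_2$, where
\begin{equation}
  \KK_j=2\left(p_j\cdot\pd_{p_j}+\Delta_j\right)\kappa\cdot\pd_{p_j}-(\kappa\cdot p_j)\,\pd_{p_j}^2\,.
\end{equation}
We denote $z$-derivatives by subscripts and define $\BB_j=z_j\pd_{z_j}^2+(1+\nu_j)\pd_{z_j}$, with $\nu_j=\Delta_j-n/2$ for $j=1,2$.
The chain rule gives
\begin{equation}
  \begin{split}
    \tfrac14\KK_jT={}&(\kappa\cdot p_j)\left[\BB_jT+\left(1-\tfrac n2\right)T_0-z_0T_{00}\right]\\
    &+(\kappa\cdot p_+)\left[2(p_j\cdot p_+)T_{00}+2z_jT_{0j}+\Delta_jT_0\right].
  \end{split}
\end{equation}
Summing over $j$ and using Euler's identity for $T_0$, we find for any $T$ of degree $k$
\begin{equation}
  \label{eq:K}
  \KK T=4\sum_{j=1,2}(\kappa\cdot p_j)(\BB_j-\BB_0)T\,,
  \qquad \nu_0=\frac n2-\Delta_1-\Delta_2-2k\,.
\end{equation}
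For $n\geq2$, the three $z_j$ and the two $\kappa\cdot p_j$ are independent.
The symbol of $Q$ therefore obeys
\begin{equation}
  \label{eq:bessel}
  \BB_0T=\BB_1T=\BB_2T\,,\qquad
  \nu_0=-1-\frac n2\,,\qquad\nu_1+\nu_2=1-2k\,.
\end{equation}

\paragraph{Zero total momentum}
Expand $T(0,z_1,z_2)=\sum_sc_sz_1^sz_2^{k-s}$, with $c_s=0$ outside $0\leq s\leq k$.
Then $C=\sum_sc_s$, and $\BB_1T=\BB_2T$ gives
\begin{equation}
  (s+1)(s+1+\nu_1)\,c_{s+1}=(s-k)(s+k-1+\nu_1)\,c_s
\end{equation}
for all integers $s$.
We sum this over $s$, first as it stands and then after multiplying by $s$.
With $M=\sum_ssc_s$, the two results are
\begin{equation}
  \label{eq:moments}
  M=k(k+\nu_2)\,C\,,\qquad (k-1)(k+\nu_1)\,M=0\,.
\end{equation}
Together they give
\begin{equation}
  k(k-1)(k+\nu_1)(k+\nu_2)\,C=0\,.
\end{equation}
If $k\geq2$ and $C\neq0$, one of $\nu_1,\nu_2$ equals $-k$ and the other equals $1-k$.
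After ordering the fields, this is~\eqref{eq:dimensions}.
In particular, a single scalar can never have the kinetic term $\phi\nabla^{2k}\phi$ with $k\geq2$.

\subsection{Bound on the derivative order in odd dimensions}
It remains to show that $C=0$ if $n$ is even, the dimensions are~\eqref{eq:dimensions} and $2k>n+2$.
For $n=2$ this follows from the local conformal transformations of the plane.
For $n\geq4$ we use the first-order response to the metric.

\paragraph{Three dimensions}
Here $k\geq3$, $\Delta_1=1-k$ and $\Delta_2=2-k$.
In a complex coordinate $\zeta$, every term of $Q$ contains $k$ derivatives $\pd$ and $k$ derivatives $\bar\pd$.
Fix the distribution of the latter, and let $a_j$ be the coefficient of $\pd^j\phi_1\,\pd^{k-j}\phi_2$.
The vector fields $\zeta^2\pd$ and $\zeta^3\pd$ must annihilate $Q$ at the origin.
There they map $\pd^j\phi$ to
\begin{equation}
  j(j-1+\Delta)\,\pd^{j-1}\phi
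  \qquad\text{and}\qquad
  j(j-1)\left(j-2+\tfrac32\Delta\right)\pd^{j-2}\phi\,,
\end{equation}
respectively.
The first vector field gives
\begin{equation}
  (j+1)(j+1-k)\,a_{j+1}+(k-j)(1-j)\,a_j=0\,,\qquad 0\leq j\leq k-1\,,
\end{equation}
so $a_1$ is a multiple of $a_0$ and $a_2=\dots=a_{k-1}=0$.
For the second, the coefficient of $\phi_1\pd^{k-2}\phi_2$ is then $\frac12k(k-1)(2-k)a_0$, so $a_0=a_1=0$.
The coefficient of $\phi_2\pd^{k-2}\phi_1$ is now $-\frac12k(k-1)(k+1)a_k$, so $a_k=0$.
Hence $Q$ vanishes on flat space.

\paragraph{Spin-two primaries}
For even $n\geq4$ we need the following fact.
\emph{Let $m>n/2$, and let $\theta_{ij}$ be a symmetric traceless $O(n)$-covariant primary of order $2m$, bilinear in two scalars of dimension $n/2-m$.
Then its symbol vanishes at $p_+=0$.}
This is the flat-space counterpart of the theorem of~\cite{Graham,GH}, and it is familiar from the poles in the stress tensor of higher-derivative scalars~\cite{Karananas,Fraser}.
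We include a proof because we cannot assume that $\theta_{ij}$ is conserved.

Contracting with a complex null vector $\epsilon$, we can write the symbol as
\begin{equation}
  \theta=(\epsilon\cdot p_1)^2F(z_0,z_1,z_2)+(\epsilon\cdot p_+)\,G\,,
\end{equation}
where $F$ has degree $m-1$ and $G$ is a polynomial in the $z_j$ and $\epsilon\cdot p_j$.
We evaluate $\KK\theta=0$ at $\epsilon\cdot p_+=\epsilon\cdot\kappa=0$.
The second term contributes twice the derivative of $G$ along the rotation $\delta p_j=(\epsilon\cdot p_j)\kappa-(\kappa\cdot p_j)\epsilon$.
This rotation preserves all $z_j$ and $\epsilon\cdot p_j$, so the contribution is zero.
The first term contributes
\begin{equation}
  \label{eq:spin-two}
  (\epsilon\cdot p_1)^2\left[\KK F+8(\kappa\cdot p_+)F_0\right].
\end{equation}

Take $p_1$ and $p_2$ real and linearly independent.
Let $\epsilon=e_1+ie_2$, where $e_1$ is a unit vector in their span orthogonal to $p_+$, and $e_2$ is a unit vector orthogonal to their span.
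Then $\epsilon\cdot p_+=0$ and $\epsilon\cdot p_1\neq0$.
Adding a complex multiple of $e_2$ to $\kappa$ achieves $\epsilon\cdot\kappa=0$ for any values of $\kappa\cdot p_1$ and $\kappa\cdot p_2$.
By~\eqref{eq:K} and~\eqref{eq:spin-two}, we conclude that $\BB_0F=\BB_1F=\BB_2F$, now with $\nu_0=-n/2$ and $\nu_1=\nu_2=-m$.

For $F=\sum_rz_0^rF^{(r)}(z_1,z_2)$, these equations read
\begin{equation}
  \BB_1F^{(r)}=\BB_2F^{(r)}=(r+1)\left(r+1-\tfrac n2\right)F^{(r+1)}\,.
\end{equation}
Since $\BB_jz_j^s=s(s-m)z_j^{s-1}$, a homogeneous polynomial of degree between $1$ and $m-1$ that is annihilated by both $\BB_1$ and $\BB_2$ is zero.
The degree $m-1-r$ of $F^{(r)}$ lies in this range for $0\leq r\leq n/2-1$.
The right-hand side vanishes at $r=n/2-1$, so $F^{(n/2-1)}=0$.
Descending in $r$ gives $F^{(0)}=0$, which proves the claim.

\paragraph{Response to the metric}
Let $A$ be an auxiliary scalar of dimension $-1$.
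The functional $\int\sqrt g\,A\,Q(\phi_1,\phi_2)$ is invariant under diffeomorphisms and Weyl transformations.
Its traceless variation around flat space defines a traceless trilinear operator of order $2k$,
\begin{equation}
  \delta\int d^nx\,\sqrt g\,A\,Q(\phi_1,\phi_2)
  =\int d^nx\,\delta g^{ij}\,\Theta_{ij}(A,\phi_1,\phi_2)\,.
\end{equation}
A conformal transformation, followed by its compensating Weyl rescaling, preserves the functional, the flat metric and the tracelessness of $\delta g^{ij}$.
Therefore $\Theta_{ij}$ is a primary.

Let $q$ be the momentum of $A$.
The symbol of $\Theta=\epsilon^i\epsilon^j\Theta_{ij}$ at zero total momentum is the response to a constant $\delta g^{ij}=\epsilon^i\epsilon^j$.
Curvature couplings do not contribute to it, so
\begin{equation}
  \label{eq:Theta}
  \Theta(q,p_1,p_2)=(\epsilon\cdot q)^2T_0+(\epsilon\cdot p_1)^2T_1+(\epsilon\cdot p_2)^2T_2
  \qquad\text{if }q+p_1+p_2=0\,.
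\end{equation}

\paragraph{Two bilinear projections}
We may let $\Theta_{ij}$ act on any function of three points $x_0,x_1,x_2$, the arguments of $A,\phi_1,\phi_2$, by differentiating and then setting the points equal.
The function $x_{ab}^2=(x_a-x_b)^2$ is conformally invariant when it is assigned dimension $-1$ at both points.
The following maps on functions $\Phi(x_1,x_2)$ therefore commute with the conformal generators:
\begin{subequations}
\begin{align}
  \iota'\Phi&=x_{01}^2\,\Phi\,,\\
  \iota''\Phi&=-\tfrac1n\langle x_{02}^2,\Phi\rangle
  =\left[2(k-1)(2k-n)+4(k-1)\,x_{02}\cdot\pd_{x_2}+x_{02}^2\,\pd_{x_2}^2\right]\Phi\,.
\end{align}
\end{subequations}
In the first line $\Phi$ has dimensions $(\Delta_2,\Delta_2)$.
In the second it has dimensions $(\Delta_1,\Delta_1)$, and the bracket acts in the variable $x_2$.
Both images have dimensions $(-1,\Delta_1,\Delta_2)$.
Thus $\theta'=\Theta\circ\iota'$ and $\theta''=\Theta\circ\iota''$ are spin-two primaries of the type considered above, with $m=k-1$ and $m=k$.
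For $2k>n+2$, both must vanish at zero total momentum.

We evaluate them on $\Phi=e^{p\cdot x_{12}}$ with $p^2=1$:
\begin{subequations}
\begin{align}
  \theta'&=\pd_q^2\,\Theta(q,p-q,-p)\big|_{q=0}\,,\\
  \theta''&=\left[2(k-1)(2k-n)-4(k-1)\,p\cdot\pd_q+\pd_q^2\right]\Theta(q,p,-p-q)\big|_{q=0}\,.
\end{align}
\end{subequations}
Only the known expression~\eqref{eq:Theta} enters.
Let $j$ label the momentum that is shifted by $q$, so $j=1$ in the first line and $j=2$ in the second.
The chain rule and Euler's identity give, at $q=0$,
\begin{equation}
  \begin{gathered}
    \Theta=(\epsilon\cdot p)^2\,kC\,,\qquad
    p\cdot\pd_q\Theta=(-1)^j(\epsilon\cdot p)^2\,2kT_j\,,\\
    \pd_q^2\Theta=(\epsilon\cdot p)^2\left[2n(k-1)(T_0+T_j)+4kT_{jj}\right],
  \end{gathered}
\end{equation}
with all derivatives of $T$ taken at $(0,1,1)$.
Set $Y=T_{22}$.
For $\nu_1=-k$ and $\nu_2=1-k$, Equations~\eqref{eq:moments} and~\eqref{eq:bessel} and the identity $T_1+T_2=kC$ give
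\begin{equation}
  T_1=M=kC\,,\qquad T_2=0\,,\qquad T_0=-\frac{2Y}n\,,\qquad T_{11}=Y+k(k-1)C\,.
\end{equation}
Substituting these values, we obtain
\begin{subequations}
\begin{align}
  \theta'&=(\epsilon\cdot p)^2\left[4Y+2k(k-1)(2k+n)\,C\right],\\
  \theta''&=(\epsilon\cdot p)^2\left[4Y+2k(k-1)(2k-n)\,C\right].
\end{align}
\end{subequations}
The two square brackets differ by $4nk(k-1)C$, so $C=0$.
This completes the proof of Result~2.

The boundary case $2k=n+2$ provides a check.
There only $\theta''$ has to vanish, which requires $T_{11}=0$.
The energy density~\eqref{eq:tower} satisfies this, since its symbol has degree one in $z_1$.

\subsection{Positive energy}
Suppose that a free flat-space Hamiltonian is bounded below.
Being quadratic, it is non-negative, so every field that appears in it must have a diagonal term.
By Result~2, diagonal terms exist only for $\Delta=d/2$, with $k=0$, and for $\Delta=(d-2)/2$, with $k=1$.
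These two kinds of fields cannot mix, since that would require $2k=1$.
A constant change of basis within each kind then gives
\begin{equation}
  H=\frac12\int d^nx\left(\sum_I\pi_I^2+\sum_J|\nabla\phi_J|^2\right).
\end{equation}
Comparing with~\eqref{eq:intro} and~\eqref{eq:timelike}, the flat-space theory consists of copies of the timelike and spacelike scalars of~\cite{BOSS}, together with fields that do not appear in $H$.

\section{Backgrounds with shear}
\label{sec:shear}
We say that a theory \emph{extends to sheared backgrounds} if some Lagrangian in its equivalence class is invariant when only $D\phi_a=0$ is imposed.
The multiplier $\chi^{\mu\nu}$ can then be dropped.
Equivalent Lagrangians may differ by anything that vanishes on $\CC$, so this allows arbitrary local terms involving the shear and its derivatives.

\paragraph{Result 3}
\emph{The theory with energy density $\EE$ extends to sheared backgrounds if and only if $\EE[\gamma,\varphi]$ does not depend on the derivatives of the unimodular metric $\gamma_{ij}$.}

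\subsection{Carroll boost and Weyl symmetries}
Suppose first that the condition holds, and impose only $\dot\varphi_a=0$.
On the slice $\Sigma_p$, the rescaled fields are still $\varphi_a(x)$, while the conformal metric is $\gamma(t(x),x)$.
Only the value of the latter at $p$ enters $\EE$.
Hence $e\,\EE^\sharp=N\EE[\gamma,\varphi]$ holds for any shear, and $L=\EE^\sharp$ is invariant.

Conversely, let $L$ be invariant on all backgrounds.
Fix $\varphi_a(x)$, and consider the background with $N=\rho=1$, $\beta_i=0$ and an arbitrary unimodular metric $\Gamma_{ij}(t,x)$.
Let $I[\Gamma(t,x)]$ be the value of $\EE_L$ at the origin.
It is a continuous function of finitely many Taylor coefficients of $\Gamma$.
For time-independent $\Gamma$, it equals $\EE[\Gamma,\varphi](0)$.

A supertranslation $t\to t+f(x)$ with $f(0)=0$ fixes the origin, $N$, $\rho$ and $\varphi_a$.
It also generates $\beta_i=-\pd_if$, but by Section~\ref{ssec:energy} this does not affect $\EE_L$.
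Thus $I[\Gamma(t,x)]=I[\Gamma(t+f(x),x)]$.
We apply this to the slowly varying metric $\Gamma(\eta t,x)$ and the large supertranslation $f/\eta$, which gives
\begin{equation}
  I\big[\Gamma(\eta t,x)\big]=I\big[\Gamma(\eta t+f(x),x)\big]\,.
\end{equation}
As $\eta\to0$, both metrics converge with all derivatives to time-independent ones.
By continuity,
\begin{equation}
  \label{eq:limit}
  \EE\big[\Gamma(0,x),\varphi\big](0)=\EE\big[\Gamma(f(x),x),\varphi\big](0)\,.
\end{equation}
The two limits are in general different geometries, although the backgrounds are equivalent for every $\eta\neq0$.

Given any unimodular $\gamma(x)$, define $\gamma_m(x)=\gamma(x^1,\dots,x^m,0,\dots,0)$ and choose
\begin{equation}
  \Gamma(t,x)=\gamma(x^1,\dots,x^{m-1},t,0,\dots,0)\,,\qquad f=x^m\,.
\end{equation}
Then~\eqref{eq:limit} says that $\EE[\gamma_{m-1},\varphi]$ and $\EE[\gamma_m,\varphi]$ agree at the origin.
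Taking $m=1,\dots,n$ in turn, we can replace $\gamma$ by the constant matrix $\gamma(0)$ without changing $\EE$ there.
This proves Result~3.

\subsection{Consequences}

\paragraph{Free fields}
A free theory extends to sheared backgrounds if and only if $\EE$ is a constant linear combination of products $\phi_a\phi_b$.
Such an $\EE$ clearly satisfies the condition.
For the converse, Result~3 implies that each bilinear $Q$ is given at every point and in every chart by its flat-space expression, of order $2k$, acting on $\varphi_1$ and $\varphi_2$.
Suppose that $k\geq1$.

If one of the dimensions is nonzero, say $\Delta_1$, consider a point where $\phi_1>0$ and where the Weyl-invariant scalar $\psi=\phi_2\,\phi_1^{-\Delta_2/\Delta_1}$ has nonzero gradient.
Take $x^1=\psi$.
Since $n\geq2$, we can choose the other coordinates so that the volume density $\phi_1^{n/\Delta_1}\sqrt g$ equals one.
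Then $(\varphi_1,\varphi_2)=(1,x^1)$, which is annihilated by a homogeneous operator of order $2k\geq2$.

If $\Delta_1=\Delta_2=0$, then $2k=d\geq3$.
Where the two gradients are independent we can take $(\varphi_1,\varphi_2)=(x^1,x^2)$, which is again annihilated.
In both cases $Q$ vanishes on an open set of Taylor coefficients, so by bilinearity it is zero.

In particular, the shear constraint in the spacelike action of~\cite{BOSS} cannot be removed, even by adding further free scalars of the same kind.

\paragraph{One interacting scalar}
If $\Delta\neq0$, then wherever $\phi\neq0$ we can choose coordinates with $\varphi=\pm1$ and $\gamma_{ij}(0)=\delta_{ij}$.
By Result~3, $\EE[\gamma,\varphi](0)$ is then a constant $c_\pm$.
If $\Delta=0$, then wherever $\nabla\phi\neq0$ we can choose coordinates in which $\phi$ is affine.
Now $\EE$ depends only on $\phi$, $\nabla\phi$ and the metric at the point, and covariance fixes its form.
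On these open sets, the only possibilities are therefore
\begin{equation}
  \EE=c_\pm|\phi|^{d/\Delta}\quad(\Delta\neq0)\,,
  \qquad\qquad
  \EE=U(\phi)\,|\nabla\phi|^d\quad(\Delta=0)\,.
\end{equation}
Both satisfy the condition of Result~3.

\paragraph{Several interacting scalars}
Two-derivative terms become possible with two fields.
For $\Delta_\phi=(d-2)/2$ and $\Delta_\psi=0$, the non-negative density $\EE=\frac12\phi^2|\nabla\psi|^2$ contains no derivatives of $\gamma_{ij}$.
It defines a polynomial spacelike theory with local boost and Weyl symmetry on every Carroll background.

\section{Discussion}
\label{sec:discussion}
We have shown that a spacelike conformal Carroll action is the same thing as a conformal covariant of dimension $d$ on the space of Carroll time lines.
This gave all free kinetic terms, with a sharp bound on their order in odd dimensions, and it decided which theories admit shear.
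The two actions of~\cite{BOSS} correspond to the covariants $\pi^2$ and $\langle\phi,\phi\rangle$.
The higher-derivative free theories have indefinite energy, like their relativistic counterparts.

Our results are classical and concern the class~\eqref{eq:action}.
We assumed that $L$ is parity-even and independent of the multipliers, that the constrained fields are boost-invariant scalars, and that the background consists of $\tau_\mu$ and $h_{\mu\nu}$ only.
Result~3 also uses smoothness at zero shear.
It says nothing about Lagrangians that are singular there, such as ones built from the invariant frames that generic Carroll structures possess~\cite{Kruglikov}.

Result~2 lists Hamiltonians and not energy densities.
A nonzero covariant can integrate to zero on flat space, as the difference between~\eqref{eq:tower} and $\phi_2P_{2k}\phi_1$ does.
Such terms are covered by Result~1, but we have not enumerated them.
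They leave the flat-space Hamiltonian unchanged while modifying the supertranslation charges $\int d^nx\,f(x)\,\EE$, and it would be interesting to know whether they have a holographic interpretation.

Finally, the argument of Section~\ref{sec:shear} uses only that the matter fields are constant along the time lines.
This suggests a similar criterion for magnetic gauge fields and higher spins.

\end{document}
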